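\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\frk}{\mathfrak}
\newcommand{\op}{\operatorname}
\newcommand{\wt}{\widetilde}
\newcommand{\Leb}{\operatorname{Leb}}

\title{A short proof of the scaling limit of the\\ uniform infinite half-plane quadrangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gwynne and Miller that the uniform infinite half-plane quadrangulation (UIHPQ), with general or simple boundary, converges to the Brownian half-plane in the local Gromov-Hausdorff-Prokhorov-uniform topology. Like the earlier proofs, it starts from the Bettinelli-Miermont scaling limit of finite quadrangulations with boundary. We observe that the forest encoding the UIHPQ, cut at a last zero of its boundary label walk, is \emph{exactly} the forest of a finite quadrangulation of random size, and that the same holds in the continuum. This replaces the absolute continuity estimates used before. The area measure and the boundary curve are then read off from the contour parameterization, by one argument which covers both types of boundary.
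\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Le Gall~\cite{LG13} and Miermont~\cite{Mie13} proved that large uniform quadrangulations of the sphere converge to the Brownian map. Curien and Le Gall~\cite{CLG14} deduced the corresponding result for the plane, and Bettinelli and Miermont~\cite{BM17} treated the disk. The half-plane was settled by Gwynne and Miller~\cite{GM17}. They showed that both the UIHPQ and its simple-boundary version, the UIHPQ$_{\op S}$, converge to the Brownian half-plane as metric spaces carrying an area measure and a parameterized boundary curve. Independently, Baur, Miermont, and Ray~\cite{BMR19} obtained local Gromov-Hausdorff convergence of the UIHPQ as part of a broader classification. The UIHPQ is taken up again in~\cite[Section~5.4]{BM26}, and finite maps with simple boundary are studied in~\cite{BCFS}.

Both~\cite{GM17} and~\cite{BMR19} proceed by coupling a ball in the half-plane with a ball in a disk of prescribed size. In~\cite{GM17} this is done twice, for maps and in the continuum, by estimating Radon-Nikodym derivatives. That proof also upgrades the disk theorem to include the boundary curve, using a Gromov-Prokhorov topology for several measures and a H\"older estimate along the boundary. To pass to the simple boundary, it uses the homeomorphism type of the Brownian disk~\cite{Bet15}.

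The purpose of this article is to prove the full theorem of~\cite{GM17} without any of these steps. There are three points.
\begin{enumerate}
\item A random walk stopped at its last zero before a fixed time is a bridge of random length. Applied to the boundary labels, this shows that the encoding of the half-plane \emph{contains} the encoding of a disk. So there are no densities to compare, and the distance function converges in the contour parameterization.
\item This convergence already controls the boundary curve. The times at which the contour visits the boundary do not converge uniformly, but all their possible limits represent the same point of the limiting space.
\item The distance function is continuous in the limit, so a set of contour times of asymptotically full measure gives an asymptotically dense set of points. Hence the pieces removed to make the boundary simple need no diameter estimate.
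\end{enumerate}

Beyond classical probability, we use three published inputs, stated in Section~\ref{sec-prelim}: the encoding of the UIHPQ~\cite{CM15}, the disk theorem~\cite{BM17}, and the pruning decomposition~\cite{CM15,CC18}. All three are also inputs to~\cite{GM17}. From~\cite{GM17} we take only definitions. Its auxiliary results, such as the completeness of the metric and the couplings of balls, are neither used nor reproved here.

Several ideas are borrowed. Comparing a non-compact surface with a compact one behind barriers of low labels is the strategy of~\cite{CLG14,GM17,BMR19}, and Lemma~\ref{lem-barrier} is a form of the cactus bound used there. The last-zero decomposition is due to L\'evy. Obtaining Gromov-Hausdorff-Prokhorov convergence from the contour parameterization is standard (see, e.g.,~\cite{LG19}), and a map is compared with its core in a related way in~\cite{AW17}. The law of large numbers behind the factor $3$ in Theorem~\ref{thm-simple} is used as in~\cite{CC18,GM17}. To our knowledge, the use of the last zero to transfer the disk theorem to the half-plane is new.

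\subsection{The Gromov-Hausdorff-Prokhorov-uniform metric}

We recall the definitions of~\cite{GM17}. Consider tuples $\frk Y=(Y,d,\mu,\eta)$, where $(Y,d)$ is a metric space, $\mu$ is a Borel measure, and $\eta:\R\to Y$ is continuous. Suppose first that the spaces are compact, the measures are finite, and the curves have limits at $\pm\infty$. Embed two such tuples isometrically in one compact metric space, and add the Hausdorff distance between the spaces, the Prokhorov distance between the measures, and the uniform distance between the curves. The infimum of this sum over all embeddings is the \emph{Gromov-Hausdorff-Prokhorov-uniform (GHPU) distance} $\mathbf d^{\op{GHPU}}$.

Now let $Y$ be a length space whose closed balls are compact and have finite mass. The truncation $\frk B_r\frk Y$ consists of the closed ball of radius $r$ about $\eta(0)$, the restrictions of $d$ and $\mu$, and the curve $\eta$ frozen outside $[\theta^-(r),\theta^+(r)]$, where
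\begin{equation}\label{eq-stop}
\theta^+(r)=r\wedge\inf\{u>0: d(\eta(0),\eta(u))=r\},\qquad
\theta^-(r)=(-r)\vee\sup\{u<0: d(\eta(0),\eta(u))=r\}.
\end{equation}
The \emph{local GHPU distance} between $\frk Y$ and $\frk Y'$ is
\begin{equation}\label{eq-local}
\int_0^\infty e^{-r}\bigl(1\wedge\mathbf d^{\op{GHPU}}(\frk B_r\frk Y,\frk B_r\frk Y')\bigr)\,dr .
\end{equation}
A graph is viewed as a geodesic space by giving each edge length one. Paths traverse edges at unit speed.

\subsection{The Brownian half-plane}\label{sec-bhp}

Let $X$ (the \emph{contour function}) and $Z$ (the \emph{label function}) be real functions on an interval of $\R$ or $\Z$. Write $s\sim t$ if $X(s)=X(t)$ and $X\ge X(s)$ between $s$ and $t$. The \emph{cost} of a closed arc $\mathcal J$ of times with endpoints $s,t$ is
\[
Z(s)+Z(t)-2\inf_{\mathcal J}Z .
\]
A \emph{chain} from $s$ to $t$ is a finite list of arcs, the $i$th having endpoints $s_i,t_i$ in either order, such that $s\sim s_1$, $t_1\sim s_2$, \dots, $t_m\sim t$. The empty list is allowed if $s\sim t$. The cost of a chain is the sum of the costs of its arcs.

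For the Brownian half-plane, $(X(t))_{t\ge0}$ is a standard Brownian motion and $(X(-t))_{t\ge0}$ is an independent three-dimensional Bessel process, both started from $0$. Put
\[
\underline X(t)=\inf_{s\le t}X(s),\qquad T(u)=\inf\{t\in\R:X(t)=-u\}.
\]
Given $X$, let $Z^0$ be the continuous centered Gaussian process with covariance $\inf_{[s,t]}(X-\underline X)$ for $s\le t$. Let $\frk b$ be $\sqrt3$ times an independent two-sided standard Brownian motion, and set
\begin{equation}\label{eq-Z}
Z(t)=Z^0(t)+\frk b(-\underline X(t)).
\end{equation}
Then $Z$ is constant on $\sim$-classes and $Z(T(u))=\frk b(u)$.

Let $D(s,t)$ be the infimum of the costs of chains from $s$ to $t$, where every compact interval is allowed as an arc. This pseudometric is continuous, since it is at most the cost $d_Z(s,t)$ of the interval between $s$ and $t$. Let $p$ be the projection of $\R$ onto $H=\R/\{D=0\}$. The \emph{Brownian half-plane} is
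\[
\frk H=(H,D,\mu,\eta),\qquad \mu=p_*\Leb,\qquad \eta=p\circ T .
\]

By Williams' time reversal theorem and the strong Markov property, $(X(T(u)+t)+u)_{t\ge0}$ is a standard Brownian motion for each fixed $u\in\R$. The function $T$ is increasing and left-continuous, and is a.s.\ continuous at each fixed $u$. Since $X\ge-u$ on $[T(u),T(u+)]$,
\begin{equation}\label{eq-jump}
p(t)=\eta(u)\quad\text{whenever } t\in[T(u),T(u+)]\text{ and }X(t)=-u .
\end{equation}
In particular, $\eta$ is continuous.

\subsection{Theorem statements}

The UIHPQ $Q$ is the local limit of uniform quadrangulations with boundary, rooted on the boundary, as first the area and then the perimeter tend to infinity. Requiring the boundary to be simple gives the UIHPQ$_{\op S}$, denoted $Q_{\op S}$. Let $\lambda$ and $\lambda_{\op S}$ be the paths, indexed by $\R$, which trace the respective boundaries starting from the root. Put
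\[
c_n=(9/(8n))^{1/4}.
\]
Let $d^n$ be $c_n$ times the graph distance in $Q$, and let $\mu^n$ give each vertex $(4n)^{-1}$ times its degree. Define $d^n_{\op S}$ and $\mu^n_{\op S}$ in the same way for $Q_{\op S}$.

\begin{thm}\label{thm-general}
Let $\eta^n(u)=\lambda(2\sqrt{2n}\,u)$. Then $(Q,d^n,\mu^n,\eta^n)\to\frk H$ in law for the local GHPU topology.
\end{thm}

\begin{thm}\label{thm-simple}
Let $\eta^n_{\op S}(u)=\lambda_{\op S}(\frac23\sqrt{2n}\,u)$. Then $(Q_{\op S},d^n_{\op S},\mu^n_{\op S},\eta^n_{\op S})\to\frk H$ in law for the local GHPU topology.
\end{thm}

The direction of the boundary path is immaterial, by reflection symmetry. The proof is also unaffected by a bounded shift in its parameter.

\subsection{Outline}

Section~\ref{sec-prelim} states the three inputs and proves a deterministic lemma on distances. In Sections~\ref{sec-lastzero} and~\ref{sec-coding} we find a disk inside the half-plane and deduce that the encoding functions converge. Section~\ref{sec-ghpu} converts this into GHPU convergence, and Section~\ref{sec-proofs} proves the two theorems.

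\section{Schaeffer-type constructions}\label{sec-prelim}

\subsection{Encoding the UIHPQ}\label{sec-uihpq}

The following construction is from~\cite[Section~6.1]{CM15}; a detailed account is in~\cite[Section~2.2]{BMRi16}. A \emph{labeled tree} is a finite rooted plane tree with integer labels on its vertices which differ by at most one along each edge.

Let $\beta$ be a two-sided simple random walk with $\beta(0)=0$. List its \emph{down-steps}, the times $j$ with $\beta(j+1)=\beta(j)-1$, as $\dots<j_{-1}<0\le j_0<j_1<\cdots$. Given $\beta$, let $(\frk t_k)_{k\in\Z}$ be independent labeled trees, where $\frk t_k$ has root label $\beta(j_k)$ and equals any given such tree with $e$ edges with probability $\frac12 12^{-e}$. Thus the underlying trees are critical geometric Galton-Watson trees.

The contour exploration of a tree with $e$ edges lists $2e+1$ vertices. Concatenate these lists into a sequence $(v_i)_{i\in\Z}$. Let $I_k$ be the time at which the exploration of $\frk t_k$ begins, with $I_0=0$. Define
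\[
C(i)=(\text{height of }v_i)-k\quad\text{for }I_k\le i<I_{k+1},\qquad
L(i)=(\text{label of }v_i)-(\text{label of }v_0).
\]
Then $I_k$ is the first time $C$ hits $-k$, and from that time on $C$ is a simple random walk independent of $\beta$.

We always have $L(i+1)\ge L(i)-1$. So the \emph{successor} $\op s(i)$, the first $i'>i$ with $L(i')<L(i)$, has $L(\op s(i))=L(i)-1$. The UIHPQ $Q$ is obtained by drawing one edge $e_i$ from $v_i$ to $v_{\op s(i)}$ for each $i\in\Z$ and erasing the tree edges. Its boundary path satisfies
\begin{equation}\label{eq-bdy}
\lambda(j)\text{ has label }\beta(j),\qquad \lambda(j_k)=v_{I_k}\qquad(j,k\in\Z).
\end{equation}
Let $k(j)=\min\{k:j_k\ge j\}$. By the law of large numbers and the Borel-Cantelli lemma, a.s.
\begin{equation}\label{eq-lln1}
k(j)=j/2+o(|j|),\qquad j_{k(j)}-j=O(\log|j|)\qquad\text{as }|j|\to\infty .
\end{equation}

The rescaled encoding functions are
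\begin{equation}\label{eq-rescale}
X^n(t)=\frac{C(2nt)}{\sqrt{2n}},\quad Z^n(t)=c_nL(2nt),\quad D^n(s,t)=d^n(v_{2ns},v_{2nt}),\quad T^n(u)=\frac{I_{\lfloor\sqrt{2n}\,u\rfloor}}{2n}.
\end{equation}
The first three are extended from the grid $(2n)^{-1}\Z$ by linear interpolation in each variable.

\subsection{Finite quadrangulations and the Brownian disk}

A \emph{labeled forest} with $l$ trees is a sequence of labeled trees whose root labels $b_0,\dots,b_{l-1}$ satisfy $b_0=0$ and $b_{k+1}\ge b_k-1$ for $0\le k<l$, with the convention $b_l=0$. If it has $N$ edges, define $C$ and $L$ on $\{0,\dots,2N+l\}$ as above, with $C(2N+l)=-l$ and $L(2N+l)=0$. Read times modulo $2N+l$, and join $v_i$ to its successor, or to an extra vertex $v_*$ if $L(i)$ is minimal. This gives a pointed quadrangulation with $N$ inner faces and perimeter $2l$~\cite[Section~3.3]{BM17}. Write $(\wt X^n,\wt Z^n,\wt D^n)$ for its contour, label, and distance functions, rescaled as in~\eqref{eq-rescale}.

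The \emph{Brownian disk} with area $A$ and perimeter $\ell$ is encoded by a triple $(\wt X,\wt Z,\wt D)$ on $[0,A]$. Here $\wt X$ is a Brownian motion from $0$ conditioned to first hit $-\ell$ at time $A$. The labels $\wt Z$ are given by~\eqref{eq-Z}, with $\frk b$ replaced by $\sqrt3$ times an independent Brownian bridge of duration $\ell$. Finally, $\wt D$ is the infimum of the costs of chains made of arcs of the circle obtained by joining $0$ to $A$.

\begin{thm}[{Bettinelli and Miermont~\cite[Section~5]{BM17}}]\label{thm-disk}
Suppose that $N_n/n\to A$ and $l_n/\sqrt{2n}\to\ell$, with $A,\ell\in(0,\infty)$. For a uniform labeled forest with $l_n$ trees and $N_n$ edges,
\[
(\wt X^n,\wt Z^n,\wt D^n)\to(\wt X,\wt Z,\wt D)
\]
in law for the uniform topology, each time interval being mapped linearly onto $[0,1]$.
\end{thm}

The result is stated in~\cite{BM17} for $N_n=n$, and the form above follows by Brownian scaling.

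\subsection{Pruning}\label{sec-pruning}

Remove from $Q$ every finite piece which is separated from infinity by a single boundary vertex. What remains is the \emph{core}. Let $(w_m)_{m\in\Z}$ be its boundary vertices in order, and let $\frk q_m$ be the finite quadrangulation, possibly a single vertex, which hangs from $w_m$. Number them so that the root edge of $Q$ lies in $\frk q_0$ or is incident to $w_0$. We use the following facts from~\cite[Section~6.1]{CM15} and~\cite[Section~6]{CC18}.

\begin{thm}[Curien and Miermont; Caraceni and Curien]\label{thm-prune}
The core, rooted at a boundary edge incident to $w_0$, is a UIHPQ$_{\op S}$. The maps $\frk q_m$, $m\ne0$, are i.i.d. Their perimeter has mean $2$, and their number of edges $|\frk q_m|$ satisfies $\mathbb P[|\frk q_m|>x]=O(x^{-3/4})$.
\end{thm}

We therefore take $Q_{\op S}$ to be the core. A geodesic between two points of the core never enters a hanging piece, so $d^n_{\op S}$ is the restriction of $d^n$.

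Let $J_m$ be the last time at which $\lambda$ visits $w_m$. Then $J_m-J_{m-1}$ is one plus the perimeter of $\frk q_m$. Hence a.s.
\begin{equation}\label{eq-lln2}
J_m=3m+o(|m|)\quad\text{as }|m|\to\infty,\qquad \sum_{|m|\le N}|\frk q_m|=o(N^2)\quad\text{as }N\to\infty .
\end{equation}
For the second statement, note that $|\frk q_1|^{1/2}$ is integrable. So the sum is at most $\max_{|m|\le N}|\frk q_m|^{1/2}\cdot\sum_{|m|\le N}|\frk q_m|^{1/2}=o(N)\cdot O(N)$.

\subsection{Barriers}

Graph distances are also described by chains, with $(C,L)$ as contour and label functions. Indeed, $v_i=v_{i'}$ exactly when $i\sim i'$, and the edge $e_i$ corresponds to the arc from $i$ to $\op s(i)$, which has cost $1$. So paths (avoiding $v_*$, in a finite map) are the chains made of these particular arcs. This lets us treat the discrete and continuum cases together.

\begin{lem}\label{lem-barrier}
Let $W=[I_k,I_{k'})$ in the UIHPQ, or $W=[T(u),T(u'))$ in the Brownian half-plane. Let $h$ be the larger of the labels at the two endpoints of $W$. For $s\in W$, let $g(s)$ be the label at $s$ minus $h$.
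\begin{enumerate}
\item[(a)] The distance from $s$ to any time outside $W$ is at least $g(s)$.
\item[(b)] Suppose that the increments of the contour and label functions, on an interval containing $\overline W$ in its interior, encode a finite quadrangulation or a Brownian disk, respectively. If $s,t\in W$ are at distance less than $g(s)$ in this disk, then they are at the same distance in the half-plane.
\end{enumerate}
\end{lem}

\begin{proof}
The cost of an arc is at least the drop from the label at either endpoint to the lowest label on the arc. Labels are constant on $\sim$-classes. So a chain from $s$ whose arcs meet a label $\le h$ costs at least $g(s)$.

The endpoints of $W$ are first passage times of the contour function, so no time in $W$ is equivalent to a time outside $W$. An arc which has an endpoint in $W$, but is not contained in $W$, contains an endpoint of $W$ and thus meets a label $\le h$. Therefore every chain from $s$ of cost less than $g(s)$ consists of arcs contained in $W$. This gives (a).

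The same reasoning applies in the disk. In the discrete case, a path from $s$ to $v_*$ first reaches the minimal label, so it has length at least $g(s)$. The allowed arcs contained in $W$, their costs, and the relation $\sim$ on $W$ are the same in the disk and in the half-plane. The two spaces thus have the same chains from $s$ of cost less than $g(s)$, which gives (b).
\end{proof}

\section{Scaling limit of the UIHPQ and UIHPQ$_{\op S}$}

\subsection{A disk inside the half-plane}\label{sec-lastzero}

Fix $M\in\N$. Let $\kappa_n=k(-\lfloor2M\sqrt{2n}\rfloor)$, so that $\kappa_n/\sqrt{2n}\to-M$ by~\eqref{eq-lln1}. For $k\ge0$ put $b_k=\beta(j_{\kappa_n+k})-\beta(j_{\kappa_n})$, and let
\[
l_n=\max\{k\le M^2\sqrt{2n}: b_k=0\}.
\]
Let $F_n$ be the labeled forest $(\frk t_{\kappa_n},\dots,\frk t_{\kappa_n+l_n-1})$, with labels shifted so that the first root has label $0$. Let $N_n$ be its number of edges. In the Brownian half-plane, put
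\[
\ell=\max\{u\le M^2:\frk b(u-M)=\frk b(-M)\},\qquad \sigma=T(-M),\qquad \tau=T(\ell-M),\qquad A=\tau-\sigma .
\]

\begin{lem}\label{lem-lastzero}
\begin{enumerate}
\item[(a)] Given $(N_n,l_n)$ with $l_n\ge1$, the forest $F_n$ is uniform among labeled forests with $l_n$ trees and $N_n$ edges.
\item[(b)] Given $(A,\ell)$, the increments of $(X,Z)$ on $[\sigma,\tau]$ have the law of the contour and label functions of the Brownian disk with area $A$ and perimeter $\ell$.
\item[(c)] $(N_n/n,\,l_n/\sqrt{2n})\to(A,\ell)$ in law.
\end{enumerate}
\end{lem}

\begin{proof}
After a deterministic time, the numbers of up-steps of $\beta$ between consecutive down-steps are i.i.d.\ geometric. So $(b_k)$ is a random walk whose steps equal $x\ge-1$ with probability $2^{-x-2}$. These steps have mean $0$ and variance $2$. The trees $\frk t_{\kappa_n+k}$, with labels measured from their roots, are i.i.d.\ and independent of this walk.

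(a) Every possible sequence of $l$ steps with sum zero has probability $4^{-l}$. Hence $F_n$ equals a given forest with $l$ trees and $N$ edges with probability
\[
4^{-l}\cdot2^{-l}12^{-N}\cdot\mathbb P\bigl[b_k\ne0\text{ for }1\le k\le M^2\sqrt{2n}-l\bigr].
\]
This depends only on $(N,l)$.

(b) Given its last zero $\ell$ before time $M^2$, a Brownian motion on $[0,\ell]$ is a Brownian bridge~\cite[Chapter~XII]{RY99}. The process $X(\sigma+\cdot)-M$ is a Brownian motion independent of $\frk b$, and $A$ is its hitting time of $-\ell$. Conditioning on $(A,\ell)$ therefore gives $\wt X$ and an independent bridge. The labels are built from these two processes by the same rule~\eqref{eq-Z} in both spaces.

(c) By Donsker's theorem, $c_nb_{\lfloor\sqrt{2n}\,\cdot\rfloor}$ converges in law to $\frk b(\cdot-M)-\frk b(-M)$. Almost surely the limit has no zero in $(\ell,M^2]$, and passes from positive to negative values in every interval $(\ell-\epsilon,\ell)$. The walk has steps $\ge-1$, so it cannot pass from positive to negative values without hitting zero. Thus $l_n/\sqrt{2n}\to\ell$ in law. Finally, $2N_n+l_n$ is the hitting time of $-l_n$ by an independent simple random walk, so a second application of Donsker's theorem gives the joint convergence.
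\end{proof}

Since $\ell>0$ a.s., the event $\{l_n=0\}$ has vanishing probability, and we ignore it.

\subsection{Convergence of the encoding functions}\label{sec-coding}

\begin{prop}\label{prop-coding}
We have
\[
\bigl(X^n,Z^n,D^n,(T^n(u))_{u\in\Q}\bigr)\to\bigl(X,Z,D,(T(u))_{u\in\Q}\bigr)
\]
in law, for the local uniform topology in the first three coordinates and the product topology in the last.
\end{prop}

\begin{proof}
Fix $S>0$. It suffices to treat the restrictions to $s,t,u\in[-S,S]$. Let $E_M$ be the event that there are rationals $u_-\in(-M,-S)$ and $u_+\in(S,\ell-M)$ such that $T(u_-)<-S$, $T(u_+)>S$, and
\begin{equation}\label{eq-good}
d_Z(s,t)<Z(s)-\max\{\frk b(u_-),\frk b(u_+)\}\qquad\text{for all }s,t\in[-S,S].
\end{equation}
The process $\frk b$ is unbounded below in both directions, and $\ell/M^2$ has the arcsine law. Hence $\mathbb P[E_M]\to1$ as $M\to\infty$. It is therefore enough to find, for each $M$, a coupling in which the restrictions converge a.s.\ on $E_M$.

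Let $(\wt X^n,\wt Z^n,\wt D^n)$ encode the quadrangulation built from $F_n$, and let $(\wt X,\wt Z,\wt D)$ encode the disk of Lemma~\ref{lem-lastzero}(b). By Lemma~\ref{lem-lastzero}(c) we may couple the sizes so that they converge a.s. Apply Theorem~\ref{thm-disk} conditionally on the sizes, and then use dominated convergence. This shows that the triples converge in law, jointly with the sizes. By the Skorokhod representation theorem, we can now take one copy of the UIHPQ for each $n$, and one Brownian half-plane, so that a.s.\ the sizes and the triples converge and $\kappa_n/\sqrt{2n}\to-M$. We work on $E_M$.

Put $\sigma_n=I_{\kappa_n}/(2n)$. For rational $u\in(-M,\ell-M)$ and large $n$, the time $T^n(u)-\sigma_n$ is the first passage time of $\wt X^n$ at a level which tends to $-(u+M)$. As $T$ is continuous at $u$, it converges to $T(u)-\sigma$. Taking $u=0$ gives $\sigma_n\to\sigma$, and hence $T^n(u)\to T(u)$. Moreover,
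\[
X^n(t)=\wt X^n(t-\sigma_n)-\wt X^n(-\sigma_n)\longrightarrow X(t)
\]
uniformly on compact subsets of $(\sigma,\tau)$, and likewise $Z^n\to Z$.

It remains to treat the distances. We have $\wt D(s-\sigma,t-\sigma)\le d_Z(s,t)$. So~\eqref{eq-good} and Lemma~\ref{lem-barrier}(b), with $W=[T(u_-),T(u_+))$, give
\[
D(s,t)=\wt D(s-\sigma,t-\sigma)\qquad\text{on }[-S,S]^2 .
\]
The inequality~\eqref{eq-good} is strict and $Z^n(T^n(u_\pm))\to\frk b(u_\pm)$. Thus for large $n$,
\[
\wt D^n(s-\sigma_n,t-\sigma_n)<Z^n(s)-\max\{Z^n(T^n(u_-)),Z^n(T^n(u_+))\}
\]
on a fixed neighborhood of $[-S,S]^2$. The discrete case of Lemma~\ref{lem-barrier}(b) now gives $D^n(s,t)=\wt D^n(s-\sigma_n,t-\sigma_n)$ on $[-S,S]^2$. Hence $D^n\to D$ uniformly there.
\end{proof}

\subsection{From the encoding functions to the GHPU topology}\label{sec-ghpu}

By~\eqref{eq-lln1} and~\eqref{eq-lln2}, for each $K\in\N$ the four quantities
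\begin{equation}\label{eq-errors}
\max_{|j|\le K\sqrt n}\frac{|k(j)-j/2|}{\sqrt n},\qquad
\max_{|j|\le K\sqrt n}\frac{j_{k(j)}-j}{n^{1/4}},\qquad
\max_{|m|\le K\sqrt n}\frac{|J_m-3m|}{\sqrt n},\qquad
\sum_{|m|\le K\sqrt n}\frac{|\frk q_m|}{n}
\end{equation}
tend to zero in probability. Using Skorokhod's theorem again, take a copy $Q^n$ of the UIHPQ for each $n$ so that these convergences and that of Proposition~\ref{prop-coding} all hold a.s. Fix a realization for which they hold. \emph{The rest of the proof is deterministic.} We omit the index $n$ from $v_i$, $\lambda$, $w_m$, and the other objects attached to $Q^n$.

Define $p^n:\R\to Q^n$ by
\[
p^n(t)=v_i\quad\text{if }2nt\in[i,i+\tfrac12),\qquad p^n(t)=v_{\op s(i)}\quad\text{if }2nt\in[i+\tfrac12,i+1).
\]
Each edge thus contributes time $(4n)^{-1}$ to each of its endpoints, so that $\mu^n=p^n_*\Leb$ exactly.

\begin{lem}\label{lem-param}
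\begin{enumerate}
\item[(a)] $d^n(p^n(s),p^n(t))\to D(s,t)$ locally uniformly.
\item[(b)] For each $R$ there is an $S$ such that, for all large $n$ and all $|t|\ge S$, both $D(0,t)$ and $d^n(p^n(0),p^n(t))$ exceed $R$.
\item[(c)] If $u_n\to u$ and $j^n=2\sqrt{2n}\,u+o(\sqrt n)$ are integers, then $d^n(\lambda(j^n),p^n(T(u_n)))\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because $p^n(t)$ is within $c_n$ of $v_{\lfloor2nt\rfloor}$ and $D$ is continuous.

For (b), choose rationals $u_-<0<u_+$ with $\frk b(u_\pm)<-R-1$, and take $S>|T(u_\pm)|$. We have $T^n(u_\pm)\to T(u_\pm)$ and $Z^n(T^n(u_\pm))\to\frk b(u_\pm)$. Now apply Lemma~\ref{lem-barrier}(a) with $s=0$, in both spaces.

For (c), let $k_n=k(j^n)$ and $t_n=I_{k_n}/(2n)$. By~\eqref{eq-bdy} and~\eqref{eq-errors}, $d^n(\lambda(j^n),p^n(t_n))\to0$ and $k_n/\sqrt{2n}\to u$. For any rationals $u'<u<u''$, eventually $T^n(u')\le t_n\le T^n(u'')$. So $(t_n)$ is bounded and its limit points lie in $[T(u),T(u+)]$. At each limit point $X$ equals $\lim X^n(t_n)=-u$. By~\eqref{eq-jump}, $p(t_n)\to\eta(u)$. Since also $p(T(u_n))=\eta(u_n)\to\eta(u)$, part (a) finishes the proof.
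\end{proof}

By (a) and (b), closed balls in $H$ are compact and have finite mass, and $H$ inherits midpoints from the graphs $Q^n$. So $H$ is a geodesic space, and~\eqref{eq-local} applies to it.

\begin{lem}\label{lem-ghpu}
Let $Y^n$ be a connected subgraph of $Q^n$ whose own graph distance agrees with that of $Q^n$. Let $\nu^n$ give each vertex $(4n)^{-1}$ times its degree in $Y^n$, and let $\gamma^n:\R\to Y^n$ be a curve. Put $G^n=\{t: e_{\lfloor2nt\rfloor}\subset Y^n\}$, and assume the following.
\begin{enumerate}
\item[(A)] $\Leb([-S,S]\setminus G^n)\to0$ for every $S$.
\item[(B)] Whenever $u_n\to u$, there are integers $j^n=2\sqrt{2n}\,u+o(\sqrt n)$ with $d^n(\gamma^n(u_n),\lambda(j^n))\to0$.
\end{enumerate}
Then $(Y^n,d^n,\nu^n,\gamma^n)\to\frk H$ in the local GHPU topology.
\end{lem}

\begin{proof}
Fix $R>0$. Take $S$ as in Lemma~\ref{lem-param}(b) for $R+1$, and large enough that $T([-R,R])\subset[-S,S]$. Choose $\delta_n>0$ tending to zero and exceeding the error in Lemma~\ref{lem-param}(a) on $[-S,S]^2$. Then
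\[
\Delta_n(x,y)=\inf_{|t|\le S}\bigl(d^n(x,p^n(t))+\delta_n+D(p(t),y)\bigr),\qquad x\in Q^n,\ y\in H,
\]
extends $d^n$ and $D$ to a metric on $Q^n\sqcup H$. In this metric $p^n(t)$ is within $\delta_n$ of $p(t)$ for $|t|\le S$. By (B) and Lemma~\ref{lem-param}(c),
\begin{equation}\label{eq-curves}
\sup_{|u|\le R}\Delta_n(\gamma^n(u),\eta(u))\to0 .
\end{equation}
In particular, $f_n(t):=d^n(\gamma^n(0),p^n(t))$ converges to $f(t):=D(0,t)$ uniformly on $[-S,S]$. For large $n$, both functions exceed $R+\frac12$ outside $[-S,S]$.

Let $r\in(0,R)$ be such that $\Leb\{f=r\}=0$ and the monotone functions $\theta^\pm$ of~\eqref{eq-stop}, defined for $\eta$, are continuous at $r$. This excludes only countably many values. Let $B^n\subset Y^n$ and $B\subset H$ be the closed balls of radius $r$ about $\gamma^n(0)$ and $\eta(0)$. We compare the two truncations in the compact space $(B^n\sqcup B,\Delta_n)$. All errors $o(1)$ below are uniform.

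\emph{Spaces.} A point of $B^n$ is within $c_n$ of some $p^n(t)$ with $|t|\le S$ and $f(t)\le r+o(1)$. By compactness of $[-S,S]$, such a point $p(t)$ is within $o(1)$ of $B$. Conversely, let $p(t)\in B$. By (A), there is $t'\in G^n\cap[-S,S]$ with $|t-t'|=o(1)$. Then $p^n(t')\in Y^n$ is within $o(1)$ of $p(t)$, and $f_n(t')\le r+o(1)$. Moving a distance $o(1)$ along a geodesic of $Y^n$ towards $\gamma^n(0)$ brings this point into $B^n$. So the Hausdorff distance tends to zero.

\emph{Measures.} The restrictions $\nu^n|_{B^n}$ and $\mu|_B$ are the images under $p^n$ and $p$ of Lebesgue measure on $G^n\cap\{f_n\le r\}$ and on $\{f\le r\}$, respectively. Both sets lie in $[-S,S]$. Their symmetric difference has measure $o(1)$, by (A) and the choice of $r$. So the Prokhorov distance is at most $\delta_n+o(1)$.

\emph{Curves.} Let $\theta_n^\pm$ be the times~\eqref{eq-stop} for $\gamma^n$. By~\eqref{eq-curves}, for each small $\epsilon>0$ the time $\theta^\pm_n(r)$ eventually lies between $\theta^\pm(r-\epsilon)$ and $\theta^\pm(r+\epsilon)$. Hence $\theta_n^\pm(r)\to\theta^\pm(r)$. By~\eqref{eq-curves} and the uniform continuity of $\eta$ on $[-R,R]$, the uniform distance between the frozen curves tends to zero.

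Since $R$ is arbitrary, the integrand in~\eqref{eq-local} tends to zero for almost every $r$. We conclude by dominated convergence.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm-general} and~\ref{thm-simple}}\label{sec-proofs}

We keep the coupling of Section~\ref{sec-ghpu}. Almost sure convergence in this coupling implies convergence in law.

\begin{proof}[Proof of Theorem~\ref{thm-general}]
Apply Lemma~\ref{lem-ghpu} with $Y^n=Q^n$ and $\gamma^n=\eta^n$. Here $G^n=\R$, and (B) holds with $j^n=\lfloor2\sqrt{2n}\,u_n\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-simple}]
Apply Lemma~\ref{lem-ghpu} with $Y^n$ the core of $Q^n$ and $\gamma^n=\eta^n_{\op S}$. The point $\eta^n_{\op S}(u_n)$ is within $O(c_n)$ of $w_m=\lambda(J_m)$, where $m=\lfloor\frac23\sqrt{2n}\,u_n\rfloor$. By~\eqref{eq-errors}, $J_m=2\sqrt{2n}\,u+o(\sqrt n)$. This is (B).

To check (A), fix $S$ and let $t\in[-S,S]\setminus G^n$. Then the edge $e_{\lfloor2nt\rfloor}$ belongs to some $\frk q_m$. We claim that $m=O(\sqrt n)$, uniformly in $t$.

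Lemma~\ref{lem-param}(c), with $u_n=0$ and $j^n=J_0$, gives $d^n(w_0,p^n(0))\to0$. So $d^n(w_0,p^n(t))=O(1)$ by Lemma~\ref{lem-param}(a). Every path from $\frk q_m$ to $w_0$ passes through $w_m$, and therefore
\begin{equation}\label{eq-near}
d^n(p^n(0),w_m)=O(1).
\end{equation}
From any other vertex of $\frk q_m$, iterating the successor gives an infinite path with strictly decreasing labels. This path must leave $\frk q_m$ through $w_m$. So $w_m$ has a strictly smaller label than all other vertices of $\frk q_m$, and the last step of the tour of $\frk q_m$ by $\lambda$ is a down-step. That is, $J_m-1=j_k$ for some $k$, and by~\eqref{eq-bdy} the vertex $w_m$ is adjacent to $v_{I_k}$.

Now~\eqref{eq-near} and Lemma~\ref{lem-param}(b) give $I_k=O(n)$. Since $T^n\to T$ on $\Q$ and $T(u)\to\pm\infty$ as $u\to\pm\infty$, it follows that $k=O(\sqrt n)$. The sequences $(j_k)$ and $(J_m)$ are increasing, so~\eqref{eq-errors} gives first $J_m=j_k+1=O(\sqrt n)$ and then $m=O(\sqrt n)$, as claimed.

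Consequently there is a $K$ such that, for large $n$,
\[
\Leb([-S,S]\setminus G^n)\le\frac1{2n}\sum_{|m|\le K\sqrt n}|\frk q_m| .
\]
The right side tends to zero by~\eqref{eq-errors}. This proves (A), and the theorem.
\end{proof}

\end{document}
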